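\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\kk}{\langle k\rangle}

\begin{document}

\title[An elementary construction of exceptional domains]
{An elementary construction of exceptional domains in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Minlend, Weth and Wu, according to which a smooth branch of periodic exceptional domains bifurcates from the complement of a straight cylinder in $\R^N$, $N\ge4$. Our unknown is the radius of the level sets of the roof function. The problem then becomes a polynomial equation in a space of absolutely convergent Fourier series, and its linearisation is solved by integrating two first order ordinary differential equations. No Schauder estimates, Fredholm theory or Dirichlet-to-Neumann operators are needed. The construction also works for $N=3$.
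\end{abstract}
\maketitle

\section{Introduction and main result}

This paper is concerned with periodic \emph{exceptional} domains in $\R^N$, $N\ge 4$. A smooth domain is called exceptional if it carries a positive harmonic function, its \emph{roof function}, which vanishes on the boundary and has a constant nonzero normal derivative there. The study of these domains was begun by Hauswirth, H\'elein and Pacard \cite{HHP}, and classification results in the plane are due to Khavinson, Lundberg and Teodorescu \cite{KLT} and to Traizet \cite{Traizet}. In higher dimensions, nontrivial examples were found by Liu, Wang and Wei \cite{LWW}. Periodic examples close to the complement of a cylinder were constructed by Fall, Minlend and Weth \cite{FMW} for $N=3$ and by Minlend, Weth and Wu \cite{MWW} for $N\geq4$.

The domains in \cite{MWW} have the form
\[
\Omega_{T,\varphi}:=\Bigl\{(z,t)\in\R^{N-1}\times\R\::\:|z|>1+\varphi\bigl(\tfrac{2\pi}{T}t\bigr)\Bigr\},
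\]
with $T>0$ and a $2\pi$-periodic function $\varphi:\R\to(-1,1)$. For $\varphi\equiv0$, a roof function is $1-|z|^{3-N}$. Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{MWW}.

\begin{Theorem}\label{main}
Let $N\ge4$ and $\alpha\in(0,1)$. There are $T_*>\dfrac{2\pi}{\sqrt{N-2}}$, $\eps>0$ and a smooth curve
\[
(-\eps,\eps)\to(0,\infty)\times C^{2,\alpha}(\R),\qquad s\mapsto(T_s,v_s),
\]
with $T_0=T_*$ and $v_0\equiv0$, such that the following holds for every $s\in(-\eps,\eps)$. The function $v_s$ is even and $2\pi$-periodic, with
\[
\int_{-\pi}^{\pi}v_s(\tau)\cos\tau\,d\tau=0,
\]
and for $\varphi_s:=s\cos(\cdot)+sv_s$ the problem
\begin{equation}\label{eq:main}
\begin{cases}
\Delta u=0&\quad\text{in }\Omega_{T_s,\varphi_s},\\
u=1&\quad\text{on }\partial\Omega_{T_s,\varphi_s},\\
|\nabla u|=N-3&\quad\text{on }\partial\Omega_{T_s,\varphi_s},\\
\lim\limits_{|z|\to\infty}u(z,t)=0&\quad\text{uniformly in }t\in\R
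\end{cases}
\end{equation}
has exactly one solution $u_s\in C^{2,\alpha}(\ov{\Omega_{T_s,\varphi_s}})$. This solution is radial in $z$, and it is even and $T_s$-periodic in $t$.
\end{Theorem}

By construction we will have $0<u_s<1$ in $\Omega_{T_s,\varphi_s}$, so $1-u_s$ is a roof function. Our argument also covers the dimension $N=3$, which was treated in \cite{FMW} by means of singular integral operators; see Remark~\ref{rem:final}.

We know of two earlier constructions for $N\ge4$. The one in \cite{MWW} first solves the Dirichlet problem on every perturbed domain, which requires an isomorphism theorem in weighted H\"older spaces. The Neumann data are then differentiated with respect to the domain. The kernel of the resulting nonlocal operator is found from asymptotics and an inequality for Bessel functions, and its range from an elliptic bootstrap. The second construction is due to Basulto and Kamburov \cite[Theorem 1.2 and Remark 1.3]{BK}, as a special case of a much more general bifurcation theorem. They work with a single unknown whose trace determines the boundary, and they rely on the Fredholm theory of a Neumann problem in weighted H\"older spaces and on the spectral theory of a Robin problem. The existence proof below uses no elliptic theory. It needs only calculus, the open mapping theorem and one application of the implicit function theorem.

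The devices that we combine are known. The change of variables is the partial hodograph transform, used by Dubreil-Jacotin \cite{DJ} and by Constantin and Strauss \cite{CS} to construct water waves, and by Kinderlehrer and Nirenberg \cite{KN} in the regularity theory of free boundaries. Spaces of Wiener type in the tangential variable have been used for free boundary problems in fluid mechanics, see e.g.\ \cite{GS}. A space of decaying functions is enlarged by one dimension also in \cite{BK}. Our last step is the argument of Crandall and Rabinowitz \cite{CR}. What makes the combination effective here is that, in hodograph variables, the equation is polynomial and the solution differs from a linear function by an exponentially decaying term.

The paper is organised as follows. In Section~\ref{sec:pullback} we describe the level set $\{u=\rho^{3-N}\}$ by its radius $R(\rho,\cdot)$ and obtain a problem for $R$ on a fixed half-plane. In Section~\ref{sec:operator} we write this problem as a polynomial equation between Banach spaces. The linearised equation is solved in Section~\ref{sec:linear}, and Theorem~\ref{main} is deduced in Section~\ref{sec:proof}.

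\section{The pull-back problem}\label{sec:pullback}

Throughout the paper we put
\[
n:=N-2,\qquad S:=\{(\rho,\tau)\in\R^2\::\:\rho\ge1\}.
\]
For $\lambda\in\R$ and $R\in C^2(S)$ we write $q:=R/\rho$ and define
\begin{align*}
F_1(\lambda,R)&:=q\Bigl[(1+\lambda R_\tau^2)R_{\rho\rho}-2\lambda R_\rho R_\tau R_{\rho\tau}+\lambda R_\rho^2R_{\tau\tau}\Bigr]\\
&\qquad+\frac n\rho R_\rho\bigl(q-R_\rho+\lambda qR_\tau^2\bigr),\\
F_2(\lambda,R)&:=\tfrac12\bigl(R_\rho^2-1-\lambda R_\tau^2\bigr)\big|_{\rho=1}.
\end{align*}

\begin{Lemma}\label{lem:pullback}
Let $\lambda>0$, and let $R\in C^3(S)$ be even and $2\pi$-periodic in $\tau$, with bounded derivatives of orders $1$, $2$ and $3$. Suppose that
\begin{equation}\label{eq:small}
|q-1|\le\tfrac12\quad\text{and}\quad|R_\rho-1|\le\tfrac12\qquad\text{in }S,
\end{equation}
and that $F_1(\lambda,R)=0$ and $F_2(\lambda,R)=0$. Put $T:=2\pi/\sqrt\lambda$ and $\varphi:=R(1,\cdot)-1$. Then problem \eqref{eq:main}, posed on $\Omega_{T,\varphi}$, has a solution $u\in C^{2,\alpha}(\ov{\Omega_{T,\varphi}})$ which is radial in $z$, and even and $T$-periodic in $t$.
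\end{Lemma}

\begin{proof}
By \eqref{eq:small}, $R(\cdot,\tau)$ is an increasing diffeomorphism of $[1,\infty)$ onto $[1+\varphi(\tau),\infty)$. Hence the identity
\begin{equation}\label{eq:P}
R\bigl(P(r,t),\sqrt\lambda\,t\bigr)=r\qquad\text{for }r\ge1+\varphi(\sqrt\lambda\,t)
\end{equation}
defines a $C^3$ function $P\ge1$ with bounded derivatives of orders $1$, $2$ and $3$. We set
\[
u(z,t):=P(|z|,t)^{1-n}.
\]
This function has the stated symmetries and equals $1$ on $\partial\Omega_{T,\varphi}$. It tends to $0$ uniformly as $|z|\to\infty$, because $P\ge\frac23r$. Since $|z|\ge\frac12$ in $\Omega_{T,\varphi}$, its derivatives up to order $3$ are bounded. As the boundary is periodic and of class $C^3$, this gives $u\in C^{2,\alpha}(\ov{\Omega_{T,\varphi}})$.

Differentiating \eqref{eq:P}, we find $P_r=1/R_\rho$, $P_t=-\sqrt\lambda R_\tau/R_\rho$ and
\[
-R_\rho(P_{rr}+P_{tt})=R_{\rho\rho}(P_r^2+P_t^2)+2\sqrt\lambda R_{\rho\tau}P_t+\lambda R_{\tau\tau}.
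\]
With $\rho=P$ and $r=\rho q$, it follows that
\begin{equation}\label{eq:laplace}
P_{rr}+P_{tt}+\frac nrP_r-\frac nP(P_r^2+P_t^2)=-\frac{F_1(\lambda,R)}{qR_\rho^3}=0.
\end{equation}
The left hand side equals $P^n\Delta u/(1-n)$, so $u$ is harmonic. On the boundary we have $P=1$, and $F_2(\lambda,R)=0$ gives
\begin{equation}\label{eq:neumann}
P_r^2+P_t^2=\frac{1+\lambda R_\tau^2}{R_\rho^2}=1.
\end{equation}
Therefore $|\nabla u|=n-1=N-3$ there.
\end{proof}

\section{Reformulation as a polynomial operator equation}\label{sec:operator}

We fix a number $\delta>0$, to be specified in Section~\ref{sec:linear}, and let $E$ be the Banach space of continuous functions $g$ on $[1,\infty)$ with
\[
|g|_*:=\sup_{\rho\ge1}e^{\delta\rho}|g(\rho)|<\infty.
\]
Put $\kk:=1+|k|$. Let $A$ and $B$ be the Banach spaces of real-valued functions $f(\rho,\tau)=\sum_{k\in\Z}f_k(\rho)e^{ik\tau}$, $f_k\in E$, and $d(\tau)=\sum_{k\in\Z}d_ke^{ik\tau}$, respectively, with finite norms
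\[
\|f\|_A:=\sum_{k\in\Z}\kk\,|f_k|_*,\qquad\|d\|_B:=\sum_{k\in\Z}\kk^2|d_k|.
\]
Both are Banach algebras under pointwise multiplication, since $\langle j+k\rangle\le\langle j\rangle\kk$ and $|g\tilde g|_*\le|g|_*|\tilde g|_*$. Moreover, multiplication by $1/\rho$ is bounded on $A$. We let
\[
Y:=\{(f,d)\in A\times B\::\:f\text{ and }d\text{ are even in }\tau\}.
\]
Finally, let $X$ be the Banach space of functions
\[
w(\rho,\tau)=c\rho+h(\rho,\tau),\qquad h(\rho,\tau)=\sum_{k\in\Z}h_k(\rho)e^{ik\tau},
\]
where $c\in\R$, the $h_k=h_{-k}\in C^2([1,\infty))$ are real-valued, and
\[
\|w\|_X:=|c|+\sum_{k\in\Z}\kk\Bigl(\kk^2|h_k|_*+\kk|h_k'|_*+|h_k''|_*\Bigr)<\infty.
\]
The straight cylinder corresponds to $R=\rho$, so we consider
\[
F(\lambda,w):=\bigl(F_1(\lambda,\rho+w),\,F_2(\lambda,\rho+w)\bigr).
\]

\begin{Lemma}\label{lem:F}
The map $F:\R\times X\to Y$ is a continuous polynomial with $F(\lambda,0)=0$, and $L_\lambda:=D_wF(\lambda,0)$ is given by
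\begin{equation}\label{eq:L}
L_\lambda w=\Bigl(w_{\rho\rho}-\bigl(\tfrac n\rho w\bigr)_\rho+\lambda w_{\tau\tau},\ w_\rho(1,\cdot)\Bigr).
\end{equation}
If $\lambda>0$, $\|w\|_X\le\frac12$ and $F(\lambda,w)=0$, then $R=\rho+w$ satisfies the assumptions of Lemma~\ref{lem:pullback}.
\end{Lemma}

\begin{proof}
For $R=(1+c)\rho+h$, the functions
\[
R_\tau,\quad R_{\rho\rho},\quad R_{\rho\tau},\quad R_{\tau\tau},\quad q-R_\rho=h/\rho-h_\rho
\]
belong to $A$ and depend linearly and continuously on $w$. Each term of $F_1$ contains at least one of them. Its other factors are constants, $\lambda$, $1/\rho$, $q=1+c+h/\rho$ or $R_\rho=1+c+h_\rho$, all of which act on $A$ by multiplication. Likewise, $w\mapsto w_\rho(1,\cdot)$ and $w\mapsto w_\tau(1,\cdot)$ are bounded maps into the algebra $B$. Since $F_1$ and $F_2$ preserve evenness, $F$ is a continuous polynomial with values in $Y$. It has no term of degree zero in $w$, and its terms of degree one are those in \eqref{eq:L}.

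In the last assertion, \eqref{eq:small} follows from $\|w\|_X\le\frac12$. By the definition of $X$, the functions $q$, $R_\rho$, $R_\tau$, $R_{\rho\tau}$ and $R_{\tau\tau}$ are bounded and have bounded continuous first derivatives. Solving $F_1=0$ for $R_{\rho\rho}$, whose coefficient is at least $\frac12$, we see that the same is true of $R_{\rho\rho}$.
\end{proof}

\section{Study of the linearised operator}\label{sec:linear}

For $x>0$ we define
\[
K(x):=\int_0^\infty e^{-x\cosh\theta}\sinh^{n-1}\theta\,d\theta,\qquad W(x):=x^nK(x).
\]
Up to a constant and a power of $x$, this is a classical integral for a modified Bessel function. The next lemma contains all that we need about it.

\begin{Lemma}\label{lem:K}
We have $K''+\frac nxK'=K$, and $-K'/K$ is nonincreasing and at least $1$. Moreover, there is $\omega\in(0,\sqrt n)$ such that $W'(\omega)=0$ and $W'<0$ on $(\omega,\infty)$.
\end{Lemma}

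\begin{proof}
The differential equation follows from
\[
x(K''-K)+nK'=-\int_0^\infty\partial_\theta\bigl(e^{-x\cosh\theta}\sinh^n\theta\bigr)\,d\theta=0.
\]
We have $-K'\ge K$ since $\cosh\theta\ge1$, and $(K')^2\le KK''$ by the Cauchy--Schwarz inequality. This proves the claims on $-K'/K$.

The function $x^{-n}W'=K'+\frac nxK$ has derivative $(1-\frac n{x^2})K$ and tends to $0$ at infinity. Hence $W'<0$ on $[\sqrt n,\infty)$. On the other hand, the substitution $\sigma=x\sinh\theta$ and dominated convergence give
\[
0<W(x)\le\int_0^\infty\frac{x}{\sqrt{x^2+\sigma^2}}\,e^{-\sigma}\sigma^{n-1}\,d\sigma\to0\qquad\text{as }x\to0,
\]
so $W'$ is positive somewhere. We let $\omega$ be the largest zero of $W'$.
\end{proof}

From now on we fix
\[
\delta:=\frac\omega4,\qquad\psi(\rho):=\frac{W(\omega\rho)}{W(\omega)},\qquad w_*(\rho,\tau):=\psi(\rho)\cos\tau.
\]
On the $k$-th Fourier mode, the operator $L_{\omega^2}$ leads to the problem
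\begin{equation}\label{eq:ode}
y''-\bigl(\tfrac n\rho y\bigr)'-k^2\omega^2y=g\quad\text{on }[1,\infty),\qquad y,y',y''\in E.
\end{equation}

\begin{Lemma}\label{lem:ode}
Let $g\in E$ be real-valued and let $\gamma\in\R$.
\begin{enumerate}
\item[(i)] For $k=0$, problem \eqref{eq:ode} has exactly one solution.
\item[(ii)] For $k=1$, it has exactly one solution with $y(1)=\gamma$, and
\begin{equation}\label{eq:solvability}
K(\omega)\,y'(1)=-\int_1^\infty K(\omega\rho)g(\rho)\,d\rho.
\end{equation}
If $g=0$ and $\gamma=1$, this solution is $\psi$.
\item[(iii)] For $k\ge2$, it has exactly one solution with $y'(1)=\gamma$, and
\begin{equation}\label{eq:estimate}
k^2|y|_*+k|y'|_*+|y''|_*\le C\bigl(|g|_*+k|\gamma|\bigr).
\end{equation}
\end{enumerate}
Here and below, $C$ denotes positive constants depending only on $n$.
\end{Lemma}

\begin{proof}
Put $\mu:=k\omega$. Let $b(\rho):=-\mu K'(\mu\rho)/K(\mu\rho)$ if $k\ge1$ and $b:=0$ if $k=0$, and let $a:=b-\frac n\rho$. By Lemma~\ref{lem:K},
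\[
\mu\le b\le C\mu\quad\text{and}\quad b'=ab-\mu^2\qquad\text{on }[1,\infty).
\]
The identity for $b'$ shows that the operator in \eqref{eq:ode} factors as $(\partial_\rho-b)(\partial_\rho+a)$. Thus \eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:system}
p'-bp=g,\qquad y'+ay=p,\qquad p,y\in E.
\end{equation}
Since $b\ge\mu\ge0$, the first equation has exactly one solution in $E$, namely
\begin{equation}\label{eq:p}
p(\rho)=-\int_\rho^\infty e^{-\int_\rho^\sigma b}\,g(\sigma)\,d\sigma,\qquad\text{and}\qquad|p|_*\le\frac{|g|_*}{\mu+\delta}.
\end{equation}
If $k=0$, then $-a\ge0$, and for the same reason the second equation has exactly one solution in $E$. This proves (i).

Let $k\ge1$. The solutions of the second equation are
\[
y(\rho)=e^{-\int_1^\rho a}\,y(1)+\int_1^\rho e^{-\int_\sigma^\rho a}\,p(\sigma)\,d\sigma,
\]
with arbitrary $y(1)$. Since $\frac\mu2-\delta\ge\frac\omega4$, we have
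\[
e^{-\int_\sigma^\rho a}\le\Bigl(\frac\rho\sigma\Bigr)^ne^{-\mu(\rho-\sigma)}\le(1+\rho-\sigma)^ne^{-\mu(\rho-\sigma)}\le Ce^{-(\delta+\frac\mu2)(\rho-\sigma)}
\]
for $1\le\sigma\le\rho$. Hence all these solutions lie in $E$, with $|y|_*\le C(|y(1)|+|p|_*/k)$. Using \eqref{eq:p}, and estimating $y'$ from \eqref{eq:system} and $y''$ from \eqref{eq:ode}, we get
\begin{equation}\label{eq:dirichlet}
k^2|y|_*+k|y'|_*+|y''|_*\le C\bigl(|g|_*+k^2|y(1)|\bigr).
\end{equation}
It remains to consider the boundary condition. We have
\begin{equation}\label{eq:bc}
y'(1)=p(1)-a(1)y(1)\qquad\text{and}\qquad a(\rho)=-\mu\frac{W'(\mu\rho)}{W(\mu\rho)}.
\end{equation}
If $k=1$, then $a=-\psi'/\psi$ and $a(1)=0$. So $y'(1)=p(1)$, which is \eqref{eq:solvability}, and (ii) follows. If $k\ge2$, then $a(1)>0$ by Lemma~\ref{lem:K}, and also $a(1)\ge k\omega-n$. Together these give $a(1)\ge k/C$. The condition $y'(1)=\gamma$ therefore determines $y(1)$, and $k^2|y(1)|\le C(|g|_*+k|\gamma|)$ by \eqref{eq:p} and \eqref{eq:bc}. Now (iii) follows from \eqref{eq:dirichlet}.
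\end{proof}

By Lemma~\ref{lem:ode}(ii), we have $w_*\in X$ and $L_{\omega^2}w_*=0$. We put
\[
X_0:=\Bigl\{w\in X\::\:\int_{-\pi}^\pi w(1,\tau)\cos\tau\,d\tau=0\Bigr\}.
\]

\begin{Proposition}\label{prop:iso}
The map
\[
\R\times X_0\to Y,\qquad(\ell,w)\mapsto L_{\omega^2}w-\ell\,(w_*,0)
\]
is a topological isomorphism.
\end{Proposition}

\begin{proof}
The map is bounded, so it suffices to show that each $(f,d)\in Y$ has exactly one preimage $(\ell,c\rho+h)$. Note that $L_{\omega^2}\rho=(0,1)$, and that $c\rho+h\in X_0$ means $h_1(1)=0$. We compare Fourier coefficients and apply Lemma~\ref{lem:ode} with $y=h_k$.

For $k=0$ we have $g=f_0$. Part (i) determines $h_0$, and the boundary condition $c+h_0'(1)=d_0$ determines $c$.

For $k=1$ we have $g=f_1+\frac\ell2\psi$. For each $\ell$, part (ii) gives exactly one $h_1$ with $h_1(1)=0$. Since $K$ and $\psi$ are positive, \eqref{eq:solvability} shows that $h_1'(1)=d_1$ holds for exactly one $\ell$.

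For $k\ge2$, part (iii) with $g=f_k$ and $\gamma=d_k$ determines $h_k$. Multiplying \eqref{eq:estimate} by $k$ and summing over $k\ge2$, we see that $c\rho+h\in X$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As in \cite{CR}, we divide by the amplitude. Since $F$ is a polynomial with $F(\lambda,0)=0$, the expression
\[
G(s,\lambda,w):=\frac1sF\bigl(\lambda,s(w_*+w)\bigr)
\]
defines a continuous polynomial $G:\R\times\R\times X_0\to Y$ with $G(0,\lambda,w)=L_\lambda(w_*+w)$. Thus $G(0,\omega^2,0)=0$. Since $\partial_\tau^2w_*=-w_*$, the derivative of $G$ with respect to $(\lambda,w)$ at this point is the isomorphism of Proposition~\ref{prop:iso}. The implicit function theorem yields a smooth curve
\[
(-\eps,\eps)\to(0,\infty)\times X_0,\qquad s\mapsto(\lambda_s,w_s),
\]
with $(\lambda_0,w_0)=(\omega^2,0)$ and $F(\lambda_s,s(w_*+w_s))=0$. Making $\eps$ smaller, we may assume that $\|s(w_*+w_s)\|_X\le\frac12$. We set
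\[
T_s:=\frac{2\pi}{\sqrt{\lambda_s}},\qquad v_s:=w_s(1,\cdot),\qquad T_*:=\frac{2\pi}\omega>\frac{2\pi}{\sqrt{N-2}}.
\]
The map $w\mapsto w(1,\cdot)$ is bounded from $X$ to the periodic $C^3$ functions, so $s\mapsto(T_s,v_s)$ is a smooth curve in $(0,\infty)\times C^{2,\alpha}(\R)$ with value $(T_*,0)$ at $s=0$. Since $w_s\in X_0$, the function $v_s$ is even, $2\pi$-periodic and orthogonal to $\cos(\cdot)$. The function $R=\rho+s(w_*+w_s)$ satisfies $R(1,\cdot)=1+\varphi_s$. Hence Lemmas~\ref{lem:F} and~\ref{lem:pullback} provide a solution $u_s\in C^{2,\alpha}(\ov{\Omega_{T_s,\varphi_s}})$ of \eqref{eq:main} with the stated symmetries.

To prove uniqueness, let $u$ be any solution of \eqref{eq:main} in this class. On the boundary, which is connected, $\nabla u$ and $\nabla u_s$ are continuous normal fields of length $N-3$. So $\nabla u=\kappa\nabla u_s$ there, with a fixed $\kappa\in\{\pm1\}$. The harmonic function $(u-1)-\kappa(u_s-1)$ then vanishes on the boundary together with its gradient. Its extension by zero is weakly harmonic in $\R^N$, hence real analytic, hence identically zero. Letting $|z|\to\infty$ gives $\kappa=1$, and thus $u=u_s$.
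\end{proof}

\begin{Remark}\label{rem:final}
(i) Since $G$ is a polynomial, the analytic implicit function theorem shows that the curve $s\mapsto(T_s,v_s)$ is real analytic.

(ii) The assumption $N\ge4$ entered the construction only in the passage from $P$ to $u=P^{1-n}$. For $N=3$, that is $n=1$, the curve $(T_s,v_s)$ and the function $P$ are obtained in the same way. By \eqref{eq:laplace} and \eqref{eq:neumann}, $\log P(|z|,t)$ is then a roof function for $\Omega_{T_s,\varphi_s}$. This gives periodic exceptional domains in $\R^3$ of the kind first found in \cite{FMW}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BK} J. Basulto and N. Kamburov, \emph{Nontrivial periodic solutions to the one-phase free boundary problem}, arXiv:2610.05257 (2026).

\bibitem{CS} A. Constantin and W. Strauss, \emph{Exact steady periodic water waves with vorticity}, Comm. Pure Appl. Math. 57 (2004), 481--527.

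\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{DJ} M.-L. Dubreil-Jacotin, \emph{Sur la d\'etermination rigoureuse des ondes permanentes p\'eriodiques d'ampleur finie}, J. Math. Pures Appl. 13 (1934), 217--291.

\bibitem{FMW} M. M. Fall, I. A. Minlend and T. Weth, \emph{On an electrostatic problem and a new class of exceptional subdomains of $\R^3$}, arXiv:2203.15713 (2022).

\bibitem{GS} R. Granero-Belinch\'on and S. Scrobogna, \emph{Well-posedness of the water-wave with viscosity problem}, arXiv:2003.11454 (2020).

\bibitem{HHP} L. Hauswirth, F. H\'elein and F. Pacard, \emph{On an overdetermined elliptic problem}, Pacific J. Math. 250 (2011), 319--334.

\bibitem{KLT} D. Khavinson, E. Lundberg and R. Teodorescu, \emph{An overdetermined problem in potential theory}, Pacific J. Math. 265 (2013), 85--111.

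\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{LWW} Y. Liu, K. Wang and J. Wei, \emph{On smooth solutions to one phase-free boundary problem in $\R^n$}, Int. Math. Res. Not. IMRN (2021), 15682--15732.

\bibitem{MWW} I. A. Minlend, T. Weth and J. Wu, \emph{Exceptional domains in higher dimensions}, arXiv:2305.07802 (2023).

\bibitem{Traizet} M. Traizet, \emph{Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal. 24 (2014), 690--720.

\end{thebibliography}

\end{document}
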